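# Local Permutators for Particles with a Quantum Group Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore and Schupp reconciled Bose–Fermi statistics with the compact quantum groups $U_q\mathbf g$ by unitarily twisting the permutation operators. We show that for particles moving in space, in any irreducible multiplet, the twist can be chosen so that each permutator acts on a bounded number of particles. The bound depends only on $\mathbf g$, and the twist tends strongly to the identity as $q\to1$. No twist of the internal states alone can do this: for $q\ne1$ some permutator then spreads over a fixed fraction of all the particles.

## 1 Introduction

A quantum group acts on several particles through a coproduct that does not commute with their permutations. Fiore and Schupp [1] showed that bosons and fermions can nevertheless be defined. For each particle number $n$ they obtained from Drinfel'd's twist a unitary $F$ such that the twisted permutators $FP_iF^{-1}$ commute with $U_q\mathbf g$. Here $P_i$ exchanges particles $i$ and $i+1$. Unitary Drinfel'd twists are now known to exist for every simple $\mathbf g$ and to depend continuously on $q>0$ [2].

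One property of ordinary statistics is lost. While $P_i$ involves two particles, nothing in this construction bounds the number of particles on which $FP_iF^{-1}$ acts.

The known two-body constructions do not close this gap.

- One may impose the twisted two-particle condition on each neighbouring pair. This gives the right number of states for the defining representation of $U_q(su(N))$ [3], but too few already for spin $3/2$ [4, 5]. The irreducible multiplets for which it succeeds form a short list [6].
- The $q$-transpositions of [7] represent $S_n$ on a chain of spins $1/2$, but are not unitary for the given scalar product.
- A unitary $R$-matrix with spectral parameter gives two-body permutators [8]. The trigonometric $R$-matrices [9] require the multiplet to be a module of a quantum affine algebra, which a general multiplet is not.

We prove that locality can be restored for every irreducible multiplet of every simple $\mathbf g$, if the twist is allowed to act on the momenta. The permutators then act on boundedly many particles, become independent of $n$, and commute with the free dynamics. We also prove a converse: on a finite-dimensional one-particle space their range grows linearly in $n$, whatever twist is used. To our knowledge both results are new.

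Section 2 states them, and section 3 proves the converse. The construction is in section 4. We enlarge the multiplet $V$ to an affine module $W$, where two-body permutators exist, and then remove the extra states a few particles at a time. This is possible because high tensor powers of $V$ and $W$ have the same irreducible constituents, as we show in the appendix. Section 5 gives examples.

## 2 Local Twisted Description

Let $\mathbf g$ be a complex simple Lie algebra and $q>0$. The Hopf $*$-algebra $U_q\mathbf g$ has generators $h_j=h_j^*$ and $X_j^\pm=(X_j^\mp)^*$, with $[X_j^+,X_j^-]=[h_j]_{q_j}$ and

$$\Delta(h_j)=h_j\otimes1+1\otimes h_j,\qquad \Delta(X_j^\pm)=X_j^\pm\otimes q_j^{-h_j/2}+q_j^{h_j/2}\otimes X_j^\pm .\tag{2.1}$$

As usual $q_j=q^{(\alpha_j,\alpha_j)/2}$, with short roots of square length 2. Replacing $q$ by $1/q$ preserves the algebra and reverses the coproduct. The irreducible modules $V_\nu$ have their classical characters. We write $\rho^{(n)}$ for the action on $n$ particles.

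By a *family* we mean a finite-dimensional Hilbert space carrying a $*$-representation for each $q>0$, with the $h_j$ constant and the $X_j^\pm$ continuous in $q$. Each $V_\nu$ is a family [2], and so are tensor products of families. Two elementary facts will be used.

**(a)** Consider isometric intertwiners between two families. Any limit point as $q\to q_0$ is an intertwiner at $q_0$. By compactness, they converge on every subspace on which all limit points agree.

**(b)** In a family $E$, the highest weight vectors of weight $\nu$ form a space of constant dimension $a_\nu$. This is a vector bundle over the half-line, so it has a continuous orthonormal frame. By (a), such frames give continuous unitary intertwiners

$$D_q:\ \bigoplus_\nu V_\nu\otimes\mathbf C^{a_\nu}\longrightarrow E.\tag{2.2}$$

For $E=V^{\otimes n}$ put $f_q=D_qD_1^{-1}$ and $\rho_c^{(n)}=f_q^{-1}\rho^{(n)}f_q$. At $q=1$ permutations act only on the factors $\mathbf C^{a_\nu}$, so they commute with $\rho_c^{(n)}$. Thus $f_q$ is a twist of the kind used in [1]. We call a twist *internal* if, like $f_q$, it acts only on $V^{\otimes n}$.

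Now let $\mathcal H$ be any one-particle space, and write $a^F=FaF^{-1}$. A *twist* is a unitary $F$ on $\mathcal H^{\otimes n}$ such that all $P_i^F$ commute with $\rho^{(n)}$. Its *width* is the least $\ell$ such that each $P_i^F$ acts only on an interval of at most $\ell$ particles containing $i$ and $i+1$. Ordinary statistics has width 2.

**Theorem 1.** *For each simple $\mathbf g$ there is an integer $k$ with the following property. Let $V=V_\lambda$ be any irreducible multiplet and $\mathcal H=L^2(\mathbf R^d)\otimes V$, $d\ge1$. Then there are twists $F=F_n(q)$, for all $n$ and all $q>0$, such that:*

1. *$F\rho_c^{(n)}F^{-1}=\rho^{(n)}$.*
2. *The width is at most $3k-1$, and $P_i^F$ is the same operator for all $n\ge i+2k$.*
3. *$F_n(q)$ is strongly continuous in $q$, and $F_n(1)=1$.*
4. *The $P_i^F$ commute with translations, rotations and the free time evolution generated by $\sum_a p_a^2$.*

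*If $\mathbf g=sl(2)$, or if $\lambda$ is minuscule, one can take $k=1$.*

**Theorem 2.** *Let $q\neq1$, and let $\mathcal H$ be a nontrivial $*$-representation of $U_q\mathbf g$ of finite dimension $N$. For all sufficiently large $n$, every twist on $\mathcal H^{\otimes n}$ has width*

$$\ell\ \ge\ \frac{n}{5N(N+1)\ln N}.\tag{2.3}$$

For an internal twist on $L^2(\mathbf R^d)\otimes V$, each permutator is the ordinary exchange of momenta times a twisted permutator on $V^{\otimes n}$. So (2.3) applies to all internal twists, with $N=\dim V$. More generally, let $\mathcal K$ be a nonzero separable space of modes, $V$ a nontrivial irreducible multiplet and $q\ne1$. The two theorems show that *$\mathcal K\otimes V$ admits twists of bounded width if and only if $\dim\mathcal K=\infty$.*

*Remark:* Property 3 expresses the requirement of [1] that the statistics should not jump at $q=1$. It is essential here, since without it one could permute the momenta and leave the internal states in place. We do not obtain continuity in norm, and our proof gives no numerical value of $k$ for general $\mathbf g$.

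## 3 Internal Twists Are Not Local

To prove Theorem 2, choose $j$ with $h_j\ne0$ on $\mathcal H$. We keep only the corresponding $U_{q_j}(su(2))$ and drop the index $j$. "Weight" now means eigenvalue of $h$. Reversing the order of the particles if necessary, we may assume $q>1$.

### 3.1 Highest Weight Vectors

In a highest weight vector, the left factor is unlikely to carry much more than the total weight.

**Lemma 1.** *Let $E,E'$ be finite-dimensional $*$-representations, and let $x\in E\otimes E'$ be a unit highest weight vector of weight $w$. Then*

$$\langle x,(q^{2h}\otimes1)x\rangle\le(w+1)\,q^{2w}.\tag{3.1}$$

*Proof.* Let $e$ be the projector onto the submodule generated by $x$. Put

$$Z=\mathrm{Tr}_E\big[(q^h\otimes1)e\big],\qquad Y^\pm=\mathrm{Tr}_E\big[(q^{h/2}X^\pm\otimes1)e\big].$$

Multiply $\Delta(X^\pm)e=e\Delta(X^\pm)$ by $q^{h/2}\otimes1$ and trace over $E$. This gives

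$$q^{-h/2}Y^\pm+X^\pm Z=q^{\mp1}Y^\pm q^{-h/2}+ZX^\pm .$$

Since $Y^\pm$ shifts weights by $\pm2$, the terms containing it cancel. So $Z$ is an intertwiner. The weights of an irreducible module are symmetric about zero, hence $\mathrm{Tr}(Zq^{-h})=\mathrm{Tr}(Zq^h)$. Therefore

$$q^{-w}\langle x,(q^{2h}\otimes1)x\rangle\le\mathrm{Tr}\big[e(q^h\otimes q^{-h})\big]=\mathrm{Tr}\big[e(q^h\otimes q^{h})\big]\le(w+1)q^w.\qquad\square$$

### 3.2 Proof of Theorem 2

Suppose that $F$ violates (2.3), and put $m=\lfloor n/(N+1)\rfloor$. Since $N\ge2$, for $m\ge4$ we have

$$\ell\le\frac{m}{4N\ln N}<\frac m5,\qquad n':=Nm+\ell\le1.1\,Nm .\tag{3.2}$$

Divide the particles into consecutive groups $I_1,I_2,I_3$ of sizes $m$, $(N-1)m$, $m$. Let $\mathcal Z$ be the state space of those left over.

We use the ordinary group $SU(N)$ of $\mathcal H$ as an auxiliary tool. By Schur–Weyl duality, an $SU(N)$-invariant operator $a$ on an interval of particles is a linear combination of their permutations. Hence $a^F$ commutes with $\rho^{(n)}$ and acts only on that interval, enlarged by $\ell$ on each side.

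**Singlets have small weight.** Let $\mathcal S$ be the space of $SU(N)$-singlets of $I_1\cup I_2$. The hook formula gives

$$\dim\mathcal S=(Nm)!\prod_{j=0}^{N-1}\frac{j!}{(m+j)!}\ \ge\ N^{Nm}m^{-c},$$

where $c$ depends only on $N$. For a unit vector $\Omega\in\mathcal S$, twisting the projector $|\Omega\rangle\langle\Omega|$ shows that

$$F(\Omega\otimes\mathcal H^{\otimes m}\otimes\mathcal Z)=M_\Omega\otimes\mathcal H^{\otimes(n-n')},\tag{3.3}$$

where $M_\Omega$ is a submodule of $\mathcal H^{\otimes n'}$. The operators $(|\Omega'\rangle\langle\Omega|)^F$ show that all $M_\Omega$ are isomorphic. Let $w\ge0$ be their largest weight.

Orthogonal singlets give orthogonal modules $M_\Omega$. So $w$ has multiplicity at least $\dim\mathcal S$ in $\mathcal H^{\otimes n'}$. Let $\mu\ge1$ be the largest weight of $\mathcal H$. The weights of $\mathcal H$ lie in $[-\mu,\mu]$ and have mean zero, so Hoeffding's inequality bounds the multiplicity by $N^{n'}\exp(-w^2/2n'\mu^2)$. With (3.2) we obtain, for large $m$,

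$$w^2\le2n'\mu^2(\ell\ln N+c\ln m)\le(0.55+o(1))\mu^2m^2,\qquad\text{so}\qquad w\le\tfrac34\mu m .\tag{3.4}$$

**Singlets can be shifted.** Decompose $\mathcal H^{\otimes m}=\bigoplus_aE_a$ into orthogonal irreducible $SU(N)$-modules. By Weyl's formula their dimensions satisfy $d_a\le(m+1)^{N^2}$. The state space of $I_2$ contains $(\Lambda^{N-1}\mathcal H)^{\otimes m}$, and hence a copy $\bar E_a$ of each conjugate module.

Let $\Omega_a\in E_a\otimes\bar E_a$ and $\Omega'_a\in\bar E_a\otimes E_a$ be the standard unit singlets. Let $Q_a$ be the projector onto $\Omega_a'$, placed on $I_2\cup I_3$. Expanding in an orthonormal basis gives

$$Q_a(\Omega_a\otimes y)=d_a^{-1}\,y\otimes\Omega'_a,\qquad y\in E_a.\tag{3.5}$$

The largest weight of the module (3.3) is $w_*=w+\mu(n-n')$. This module is the direct sum of the submodules $F(\Omega\otimes E_a\otimes\mathcal Z)$, and each of them is isomorphic to $F(\Omega_a\otimes E_a\otimes\mathcal Z)$. So for some $a$ the latter contains a unit vector $\xi$ of weight $w_*$. The vector $\eta=Q_a^F\xi$ has the same weight, and its norm is $1/d_a$ by (3.5).

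A permutation carries the range of $Q_a$ to $\Omega_a'\otimes\mathcal H^{\otimes m}\otimes\mathcal Z$. Hence $w_*$ is also the largest weight in the range of $Q_a^F$. But $Q_a^F$ does not act on the first $m-\ell$ particles, so in $\eta$ each of them has weight $\mu$. Let $\Pi$ be the projector onto this condition. Then $\|\eta\|^2=\langle\eta,\xi\rangle=\langle\eta,\Pi\xi\rangle$, and

$$\|\Pi\xi\|\ge1/d_a.\tag{3.6}$$

**Conclusion.** By (3.3), $\xi=\sum_bx_b\otimes y_b$, with orthonormal $y_b$ and with $x_b\in M_{\Omega_a}$ of weight $w$. The $x_b$ are highest weight vectors. Apply Lemma 1 to them, taking the first $m-\ell$ particles as the left factor. With (3.2), (3.4) and (3.6) we get

$$(m+1)^{-2N^2}\le\|\Pi\xi\|^2\le(w+1)\,q^{2w-2\mu(m-\ell)}\le(\mu m+1)\,q^{-\mu m/10}.$$

This is false for large $m$. $\square$

## 4 Twists That Act on the Momenta

We turn to Theorem 1. Sections 4.1 and 4.2 put known material into the form we need, with attention to unitarity and to the limit $q\to1$.

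### 4.1 One Particle

The quantum affine algebra $U_q\hat{\mathbf g}$, taken without derivation, has additional generators $h_0,X_0^\pm$. Its coproduct and $*$-structure are given by the same formulas as before. For a module $E$, let $E(z)$ be the module obtained by the substitution $X_0^\pm\to z^{\pm1}X_0^\pm$. The action of $U_q\mathbf g$ does not depend on $z$, and for $|z|=1$ a $*$-representation remains one.

We quote the following results.

**Fundamental modules.**

1. *For each fundamental weight $\omega_i$ there is a finite-dimensional irreducible $U_q\hat{\mathbf g}$-module over the field of rational functions. Its weights lie in the convex hull of the Weyl orbit of $\omega_i$ and are congruent to $\omega_i$ modulo roots. The weight space of $\omega_i$ is spanned by one vector $u_i$. There is an invariant symmetric form with $(u_i,u_i)=1$, positive definite for small $q>0$. In a suitable weight basis containing $u_i$, the form and the generators have entries in $\mathbf Q[q^{\pm1/2}]$.*
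2. *For numerical $0<q<1$, the finite-dimensional irreducible modules of highest weight $\omega_i$, called fundamental, have a dimension independent of $q$.*
3. *A product $E_1(z_1)\otimes\dots\otimes E_s(z_s)$ of fundamental modules is irreducible unless some ratio $z_a/z_b$, $a\ne b$, lies in a certain finite set. When it is irreducible, its isomorphism class does not depend on the order of the factors.*

Statement 1 is from [10, 11], as collected in [12, section 2.3]. The generators used there differ from ours by scalars and factors $q_j^{\pm h_j/2}$. Statements 2 and 3 are from [13]: the first follows from the combinatorial algorithm for fundamental $q$-characters, and the second from the theorem in the introduction and the commutativity of the Grothendieck ring.

**Lemma 2.** *There is a family $W_i$ of $*$-representations of $U_q\hat{\mathbf g}$ that is fundamental of highest weight $\omega_i$ for each $q\ne1$.*

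*Proof.* Specialize the module of statement 1 at $q\in(0,1)$. That module has a one-dimensional weight space, so it is absolutely irreducible. The specialization is therefore irreducible for transcendental $q$. For any $q$ it has a fundamental composition factor, which is the whole module by statement 2.

The radical of the form is a proper submodule, so it vanishes. Hence the form stays positive definite on all of $(0,1)$.

Now orthonormalize each weight space by the Gram–Schmidt process. The entries of $X_j^\pm$ become continuous algebraic functions of $q$. They are bounded near $q=1$, because $h_j,X_j^\pm$ form a $*$-representation of $U_{q_j}(su(2))$ with fixed weights. So they have limits at $q=1$. For $q>1$ use the matrices belonging to $1/q$. $\square$

Write $\lambda=\omega_{i_1}+\dots+\omega_{i_s}$ and put

$$W=W_\lambda=W_{i_1}\otimes\dots\otimes W_{i_s},\qquad u=u_{i_1}\otimes\dots\otimes u_{i_s}.\tag{4.1}$$

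Sending the unit highest weight vector of $V$ to $u$ defines an isometric $U_q\mathbf g$-intertwiner $\iota_q:V\to W$. It is continuous in $q$ by (a). In general it is not onto. The following fact, proved in the appendix, makes up for this.

**Lemma 3.** *There is an integer $k\ge3$, depending only on $\mathbf g$, such that for all $\lambda$ and all $m\ge k$ the $U_q\mathbf g$-modules $V_\lambda^{\otimes m}$ and $W_\lambda^{\otimes m}$ have the same irreducible constituents, multiplicities apart.*

### 4.2 Two Particles

Let $q\neq1$ and $|x|=|y|=1$. Statement 3 holds also for $q>1$, by reversal of the coproduct. So for all but finitely many $x/y$ there is a unique intertwiner

$$W_i(x)\otimes W_j(y)\to W_j(y)\otimes W_i(x),\qquad u_i\otimes u_j\mapsto u_j\otimes u_i .$$

It is unitary by Schur's lemma. Uniqueness on double and triple products gives the inversion relation and the Yang–Baxter equation.

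Composing $s^2$ of these maps, we carry each factor of $W(x)$ past each factor of $W(y)$. The result is a unitary intertwiner $\check R(x,y):W(x)\otimes W(y)\to W(y)\otimes W(x)$ that fixes $u\otimes u$. For almost all arguments,

$$\check R(y,x)\check R(x,y)=1,\tag{4.2}$$

$$\check R_{12}(y,z)\check R_{23}(x,z)\check R_{12}(x,y)=\check R_{23}(x,y)\check R_{12}(x,z)\check R_{23}(y,z).\tag{4.3}$$

Both follow by repeated use of the relations for fundamental modules. Two factors of the same copy of $W$ never cross, so only generic ratios occur.

Put $\tilde{\mathcal H}=L^2(\mathbf R^d)\otimes W$, in the momentum representation, and $z(p)=(p^2-i)/(p^2+i)$. As in [8], define

$$(\sigma\psi)(p_1,p_2)=\check R\big(z(p_2),z(p_1)\big)\,\psi(p_2,p_1).\tag{4.4}$$

The exceptional pairs $(p_1,p_2)$ form a null set. By (4.2) and (4.3), the copies $\sigma_i$ of $\sigma$ acting on particles $i,i+1$ generate a unitary representation $\pi\mapsto\sigma_\pi$ of $S_n$ on $\tilde{\mathcal H}^{\otimes n}$. It commutes with $U_q\mathbf g$ and with the transformations in property 4.

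**Lemma 4.** *Each $\sigma_\pi$ is strongly continuous for $q\ne1$. With $J=(1\otimes\iota_1)^{\otimes n}$, we have $\sigma_\pi J\to JP_\pi$ strongly as $q\to1$.*

*Proof.* It suffices to treat $\sigma$ itself along a sequence $q\to q_0$. Only countably many ratios $x/y$ are exceptional along the sequence. By dominated convergence we may therefore work at a fixed generic pair $x,y$. For $q_0\ne1$ the claim follows from (a) and the uniqueness of the fundamental intertwiners.

At $q=1$, $W$ is a module of the loop algebra $\mathbf g[t^{\pm1}]$. Its kernel is an ideal of finite codimension, so it equals $\chi(t)\,\mathbf g[t^{\pm1}]$ for a nonzero polynomial $\chi$. For generic $x/y$, the Laurent polynomials $\chi(t/x)$ and $\chi(t/y)$ are coprime.

By the Chinese remainder theorem, the image of the loop algebra on $W(x)\otimes W(y)$ then contains the action of $\mathbf g$ on each factor separately. So the submodule generated by $u\otimes u$ contains $\iota_1V\otimes\iota_1V$. Any limit point of $\check R(x,y)$ is an intertwiner fixing $u\otimes u$, and so is the ordinary flip. They agree on this submodule, and (a) applies. $\square$

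### 4.3 Many Particles

The operators $\sigma_i$ can lead out of the physical multiplet $V$. With infinitely many modes available, the extra states can be accommodated inside the physical space. We use the familiar approximation of an isometry by unitaries, as in [14].

**Lemma 5.** *Let $E,E'$ be families of $U_q\mathbf g$-modules with the same constituents, and let $\jmath_q:E\to E'$ be a continuous isometric intertwiner. Let $\mathcal L$ be a separable infinite-dimensional Hilbert space. Then there are strongly continuous intertwiners $T(q):\mathcal L\otimes E\to\mathcal L\otimes E'$ that are unitary for $q\ne1$ and satisfy $T(1)=1\otimes\jmath_1$.*

*Proof.* Choose frames in $E$ as in (b), and complete their images to frames in $E'$. Then $\jmath_q$ is given by constant inclusions $\mathbf C^{a_\nu}\subset\mathbf C^{b_\nu}$, with every $a_\nu\ge1$.

If $a_\nu=b_\nu$, use the identity. Otherwise identify $\mathcal L\otimes\mathbf C^{a_\nu}\subset\mathcal L\otimes\mathbf C^{b_\nu}$ with $L^2(0,\infty)\subset L^2(\mathbf R)$. Use the isometry induced by the change of variable

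$$r\mapsto r-|\ln q|/r .$$

For $q\ne1$ this maps $(0,\infty)$ onto $\mathbf R$, and for $q=1$ it is the inclusion. Continuity in $q$ is clear on smooth functions of compact support, which are dense. $\square$

**Blocks.** For $m\ge k$, pass from $p_1,\dots,p_m$ to orthonormal Jacobi momenta $\kappa_0,\dots,\kappa_{m-1}$, with $\kappa_0$ proportional to the total momentum. Write $|\kappa_1|=\varrho\cos\vartheta$ and $|\kappa_2|=\varrho\sin\vartheta$. Lebesgue measure factorizes, so

$$L^2(\mathbf R^d)^{\otimes m}=\mathcal L'\otimes\mathcal L ,$$

where $\mathcal L$ consists of the functions of $\vartheta$. Translations, rotations and the free evolution act only on $\mathcal L'$.

By Lemma 3 we can apply Lemma 5 to $\mathcal L$ and $\iota_q^{\otimes m}:V^{\otimes m}\to W^{\otimes m}$. Tensoring with the identity of $\mathcal L'$ gives an intertwiner $T_m:\mathcal H^{\otimes m}\to\tilde{\mathcal H}^{\otimes m}$, unitary for $q\ne1$.

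**The permutators.** For $n<k$ the internal twist $f_q$ has all the required properties. For $n\ge k$, divide the particles into consecutive blocks of length $k$, except that the last has length $m$ with $k\le m<2k$. For $q\ne1$ put

$$T=T_k\otimes\dots\otimes T_k\otimes T_m,\qquad P_i(q)=T^{-1}\sigma_iT.\tag{4.5}$$

By coassociativity $T$ is an intertwiner. So the $P_i(q)$ represent $S_n$ unitarily on $\mathcal H^{\otimes n}$, commute with $\rho^{(n)}$, and have property 4.

In $P_i(q)$ all factors of $T$ cancel except those of the blocks containing $i$ and $i+1$. These blocks hold at most $3k-1$ particles, and they do not depend on $n$ once $n\ge i+2k$. This gives property 2.

**The twist.** It remains to write $P_i(q)=FP_iF^{-1}$. Let $C$ be the region $|p_1|<\dots<|p_n|$. Its images under permutations are disjoint and fill momentum space up to a null set. Every $\psi\in\mathcal H^{\otimes n}$ is therefore uniquely an orthogonal sum $\sum_\pi P_\pi\psi_\pi$, with each $\psi_\pi$ supported in $C$. The same holds in $\tilde{\mathcal H}^{\otimes n}$, with $\sigma_\pi$ in place of $P_\pi$.

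Let $T_C$ be given by Lemma 5 for $L^2(C)$ and $\iota_q^{\otimes n}$. For $q\ne1$ define unitaries

$$\Theta\Big(\sum_\pi P_\pi\psi_\pi\Big)=\sum_\pi\sigma_\pi T_Cf_q\psi_\pi,\qquad F=T^{-1}\Theta .\tag{4.6}$$

Then $\Theta P_i=\sigma_i\Theta$, so $FP_iF^{-1}=P_i(q)$. The action $\rho_c^{(n)}$ commutes with the $P_\pi$, and $T_Cf_q$ carries it into the coproduct action, which commutes with the $\sigma_\pi$. This gives property 1.

For $q\ne1$ all operators in (4.6) are strongly continuous unitaries, and so is $F$. As $q\to1$, Lemmas 4 and 5 give $\Theta\psi\to J\psi$ and $T\psi\to J\psi$. Hence

$$\|F\psi-\psi\|=\|\Theta\psi-T\psi\|\longrightarrow0 .$$

Setting $F_n(1)=1$ gives property 3.

If $\lambda$ is minuscule, statement 1 of section 4.1 forces $W=V$. We can then take $T$ and $T_C$ to be the identity, and $k=1$. The case $\mathbf g=sl(2)$ is treated in section 5.1, which completes the proof of Theorem 1.

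*Remark:* Let $\mathcal H^{(n)}_\pm$ be the twisted Bose and Fermi spaces. If $n_1$ is a positive multiple of $k$ and $n_2\ge k$, the operator $T$ for $n_1+n_2$ particles is the tensor product of those for $n_1$ and $n_2$ particles. Therefore

$$\mathcal H^{(n_1+n_2)}_\pm\subset\mathcal H^{(n_1)}_\pm\otimes\mathcal H^{(n_2)}_\pm .\tag{4.7}$$

Each of the two clusters obeys the symmetrization postulate it would obey in isolation. No untwisting of the whole system is needed to separate them.

## 5 Explicit Examples

### 5.1 $U_q(su(2))$, Arbitrary Spin

Let $V$ have spin $j$. The assignment $X_0^\pm=X^\mp$, $h_0=-h$ makes it a module of the affine algebra [9], and clearly a $*$-representation. We use $V$ itself in place of $W$.

Jimbo's intertwiner [9] satisfies (4.3) and has the form $\check R=\sum_Lr_L\Pi_L$, where $\Pi_L$ projects onto total $q$-spin $L$. To express it in our conventions, note that

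$$\Delta(X_0^-)=x^{-1}X^+\otimes q^{h/2}+y^{-1}q^{-h/2}\otimes X^+$$

commutes with $\Delta(X^+)$. It therefore maps the highest weight vector of spin $L-1$ to a multiple of that of spin $L$. Comparing the components whose first factor is $|j,j\rangle$ shows that the multiple is $(x-q^{2L}y)/xy$, up to a nonzero constant. Thus $r_L(x-q^{2L}y)=r_{L-1}(y-q^{2L}x)$, and

$$\check R(x,y)=\sum_{L=0}^{2j}\ \prod_{l=L+1}^{2j}\frac{x-q^{2l}y}{y-q^{2l}x}\ \Pi_L .\tag{5.1}$$

For $|x|=|y|=1$ each fraction has modulus one. For $x\ne y$ it tends to $-1$ as $q\to1$, so $\check R$ tends to the flip. Unitarity, (4.2) and Lemma 4 can thus be read off from (5.1). With $T$ and $T_C$ the identity, Theorem 1 holds with $k=1$, and (4.7) holds for all $n_1,n_2$.

*Note:* At $x=-y$, formula (5.1) becomes $\sum_L(-1)^{2j-L}\Pi_L$. This is the two-particle permutator of Fiore and Schupp. Three points of the circle cannot be pairwise antipodal, so (4.3) gives no braid relation for that constant operator.

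### 5.2 The Octet of $U_q(su(3))$

For $\lambda=\omega_1+\omega_2$ we have $W=\mathbf 3\otimes\bar{\mathbf 3}=V\oplus\mathbf C$. Hence $W^{\otimes m}$ is a sum of powers $V^{\otimes a}$ with $a\le m$. Since $V\otimes V$ contains both $V$ and $\mathbf C$, all these powers embed in $V^{\otimes m}$ for $m\ge2$.

So $k=3$ works, and the permutators act on at most eight particles for any $n$. If property 4 is not required, we can use blocks of length two in (4.5), taking $\mathcal L=L^2(\mathbf R^d)^{\otimes m}$. The width is then at most five.

## 6 Appendix

We prove Lemma 3. It concerns only characters, so we regard $V=V_\lambda$ and $W=W_\lambda$ as modules of the simply connected complex group $G$. The case $\lambda=0$ is trivial.

Let $v\in V$ be a unit highest weight vector, and let $LU^+$ be the parabolic subgroup stabilizing $\mathbf Cv$. Let $U^-$ be the opposite unipotent radical and $\mathbf n$ its Lie algebra. The weight $\lambda$ is a character of the Levi subgroup $L$.

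Step 1 uses the classical limit of Chari and Pressley [15]. Step 2 uses the local description of group compactifications developed in [16, 17].

**Step 1.** *Every irreducible $L$-constituent of $W\otimes\lambda^{-1}$ occurs in the tensor algebra of $\mathbf n$.*

If $\omega_i$ is a summand of $\lambda$, its Levi subgroup contains $L$ and its nilradical is contained in $\mathbf n$. By (4.1) it therefore suffices to treat $\lambda=\omega_i$.

In the module of statement 1, take the $\mathbf C[q^{\pm1/2}]$-span of all monomials in the $X_j^\pm$ applied to $u_i$. It lies in the span of the given basis, so it is free of finite rank. By irreducibility it has full rank in each weight space. Setting $q^{1/2}=1$ gives a $\mathbf g[t^{\pm1}]$-module that has the character of $W_i$ and is generated by $u_i$. It may differ from the unitary limit of Lemma 2, but only its character matters here.

If $\alpha$ is a root of $LU^+$, then $\omega_i+\alpha$ is longer than $\omega_i$ and is not a weight. So the loop algebra of $LU^+$ preserves the line $\mathbf Cu_i$. By the Poincaré–Birkhoff–Witt theorem the module equals $U(\mathbf n[t^{\pm1}])u_i$. This proves the claim.

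**Step 2.** *For each $\lambda$ there is a $k(\lambda)$ such that $V^{\otimes m}$ and $W^{\otimes m}$ have the same constituents for $m\ge k(\lambda)$.*

For a module $E$, let $\mathcal C(E)\subset\mathbf C[G]$ be the span of its matrix coefficients. It determines the set of constituents of $E$, and $\mathcal C(E\otimes E')=\mathcal C(E)\,\mathcal C(E')$. Consider the graded algebras

$$A=\bigoplus_{m\ge0}\mathcal C(V)^m\ \subset\ B=\bigoplus_{m\ge0}\mathcal C(W)^m .$$

We must show that $B/A$ is finite-dimensional.

First, $B$ is a finite $A$-module. Indeed, $B$ is the coordinate ring of the closed cone in $\mathrm{End}\,W$ generated by the image of $G$. Use norms invariant under a maximal compact subgroup. The weights of $W$ lie in the convex hull of the Weyl orbit of $\lambda$. By the Cartan decomposition, each $g\in G$ therefore has the same operator norm on $W$ as on $V$.

This equality persists on the closed cone, so the origin is the only common zero of $A_1$ there. Hence $B/A_1B$ is finite-dimensional, and finiteness follows from the graded Nakayama lemma.

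Next, put $\phi(g)=\langle v,gv\rangle\in A_1$. Let $A'$ be the algebra generated by $\mathcal C(V)/\phi$ on the dense open set $U^-LU^+$. For $g=xly$ in this set,

$$\phi(g)=\lambda(l),\qquad gv/\phi(g)=xv .$$

The map $x\mapsto xv$ is a closed embedding of $U^-$, since unipotent orbits are closed and the stabilizer is trivial. So $A'$ contains all regular functions of $x$. The dual argument gives all regular functions of $y$.

It follows that $A'$ contains the coefficients of $l/\lambda(l)=x^{-1}gy^{-1}/\phi(g)$ on $V$. These include the coefficients of $l$ on $\mathbf n\cong\mathbf nv\otimes\lambda^{-1}$. By Step 1, $A'$ contains the coefficients of $l/\lambda(l)$ on $W$, and hence those of $g/\phi(g)$ on $W$.

Thus every element of $B$ is carried into $A$ by a power of $\phi$. By finiteness, one power of $\phi$ annihilates $B/A$. The radical of the annihilator is stable under $G\times G$, and $A_1$ is irreducible under this group. So the radical contains $A_1$, and $B/A$ is finite-dimensional.

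**Step 3.** *The bound can be chosen independently of $\lambda$.*

Put

$$\Gamma=\{(\lambda,\nu):V_\nu\subset W_\lambda\},\qquad\Gamma_m=\{(\lambda,\nu):V_\nu\subset V_\lambda^{\otimes m}\}.$$

The multigraded algebra $\bigoplus_\lambda\mathcal C(W_\lambda)$ is a finitely generated domain with an action of $G\times G$. The invariants of a maximal unipotent subgroup in such an algebra are finitely generated [18, Theorem 9.4]. So $\Gamma$ is a monoid with finitely many generators $(\lambda_a,\nu_a)$.

Each $\Gamma_m$ is also closed under addition. This follows by multiplying highest weight vectors in the $m$-th tensor power of the ring $\bigoplus_\lambda V_\lambda$ with the Cartan product, which is a domain.

Let $\Sigma$ be the finite set of dominant weights whose Dynkin labels do not exceed those of $\sum_a\lambda_a$. Let $k$ be the maximum of 3 and the numbers $k(\lambda')$, $\lambda'\in\Sigma$.

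Suppose that $m\ge k$ and $V_\nu\subset W_\lambda^{\otimes m}\cong W_{m\lambda}$. Then

$$(m\lambda,\nu)=\sum_a(mb_a+c_a)(\lambda_a,\nu_a)$$

with integers $b_a\ge0$ and $0\le c_a<m$. Put

$$\lambda'=\lambda-\sum_ab_a\lambda_a=\frac1m\sum_ac_a\lambda_a,\qquad\nu'=\sum_ac_a\nu_a .$$

The first expression shows that $\lambda'$ is integral, and the second that it lies in $\Sigma$. The $\lambda_a$ lie in $\Sigma$ as well. The pairs $(m\lambda',\nu')$ and $(m\lambda_a,m\nu_a)$ belong to $\Gamma$, so Step 2 puts $(\lambda',\nu')$ and $(\lambda_a,m\nu_a)$ in $\Gamma_m$. Hence

$$(\lambda,\nu)=(\lambda',\nu')+\sum_ab_a(\lambda_a,m\nu_a)\in\Gamma_m .$$

So every constituent of $W_\lambda^{\otimes m}$ occurs in $V_\lambda^{\otimes m}$. The converse holds because $V_\lambda\subset W_\lambda$. $\square$
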